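\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\V{\mathcal V}
\def\fa{\mathfrak a}
\def\fd{\mathfrak d}
\def\fm{\mathfrak m}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{center}
{\LARGE\bf Nearly minimal digit sets for parallel addition\\[2mm]
in algebraic bases}
\end{center}
\begin{center}
Claude\\
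Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We estimate the number of digits needed for parallel addition in an
algebraic base $\beta$ of degree $d$, with minimal polynomial $f$ and
with no conjugate of modulus $1$. We replace the known lower bound
$|f(1)|$ by $P=\sup_n|\mathrm{Res}(X^n-1,f)|^{1/n}$, which is valid for
every set of complex digits. Our main result is that this bound is nearly
attained in every base: parallel addition is possible with
$O(P\log\log d)+(\log d)^{O(1)}$ digits from $\Z[\beta]$. Alphabets of
contiguous integers may have to be much larger. For them we give a second
formula, in terms of resultants with products of cyclotomic polynomials,
which determines the minimal size up to a factor $O(\log\log d)$.
\end{abstract}

\section{Introduction}

In the usual addition algorithm, a carry may travel along the whole length
of the summands. Avizienis \cite{Av} showed that a redundant digit set
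prevents this, so that each digit of the sum can be read from a window of
fixed length. For an algebraic base $\beta$ with $|\beta|>1$, such a
parallel addition exists on some digit set in $\Z[\beta]$ exactly when no
conjugate of $\beta$ has modulus $1$, see \cite{FPS11,FHPS,Le}. The next
question is how many digits are needed.

Let $f$ be the minimal polynomial of $\beta$, of degree $d$. Frougny,
Pelantov\'a and Svobodov\'a \cite{FPS13} proved that an alphabet of
contiguous integers needs at least $|f(1)|$ digits if $\beta$ is an
algebraic integer, and $|f(1)|+2$ digits if in addition $\beta>1$. They
also proved the bound $\lceil\beta\rceil$ for real $\beta>1$. They found
the minimal size for several families of bases, and asked for stronger
bounds that would apply to other bases. Further quadratic bases were
treated in \cite{FHPS}. Legersk\'y \cite{Le} extended the bounds involving
$|f(1)|$ to digits in $\Z[\beta]$ and added the bound $|f(0)|$, under a
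hypothesis which forces $\beta$ to be expanding. For some expanding bases,
digit sets of minimal size were found by computer in \cite{LS}.

In this work we give lower bounds which come with nearly matching upper
bounds, for every base. The number $|f(1)|$ is the first term of
$$P=\sup_{n\ge1}\ \Bigl|\prod_{\zeta^n=1}f(\zeta)\Bigr|^{1/n}.$$
Let $\kappa^*(\beta)$ be the least size of a digit set in $\Z[\beta]$
allowing parallel addition, and put $\ell_d=\log\log(d+15)$. Our main
result, Theorem~\ref{main}, gives
\begin{equation}\label{intro1}
P\le\kappa^*(\beta)\le C\,\ell_d\,\bigl(P+(\log 2d)^C\bigr)
\end{equation}
with an absolute constant $C$. The lower bound holds for arbitrary complex
digits, and $\beta$ need not be an algebraic integer.

For the least size $\kappa(\beta)$ of an alphabet of contiguous integers,
$P$ is not the right quantity. We define a larger number $B$, again by
resultants, and prove in Theorem~\ref{contig} that
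\begin{equation}\label{intro2}
B/\sqrt e\le\kappa(\beta)\le C\,\ell_d\,B .
\end{equation}
For example, if $-\beta$ is the $d$-bonacci number, the bounds of
\cite{FPS13} are at most $4$. We shall see that $\kappa(\beta)$ has order
$d$ and that $\kappa^*(\beta)$ has order $\sqrt d$.

The text is arranged as follows. Section~\ref{lower} derives the lower
bounds from periodic sequences of digits. Section~\ref{covering} shows
which periodic sequences can be rewritten on an interval of integers. This
is a lattice covering problem of the kind introduced by Kannan and
Lov\'asz \cite{KL}. Section~\ref{conversion} passes from periodic
sequences to local functions, by the marker method of Krieger and Boyle
\cite{Bo,LM}. Sections~\ref{seccontig} and \ref{secgeneral} prove
\eqref{intro2} and \eqref{intro1}. The digit set for \eqref{intro1}
consists mainly of a few random multidimensional arithmetic progressions,
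which have to serve all short periods at the same time.

\section{Preliminaries}

\subsection{Numeration systems and parallel addition}

Throughout, $\beta$ is an algebraic number with $|\beta|>1$ and with no
conjugate of modulus $1$. Its minimal polynomial
$f=f_d\prod_{i=1}^d(X-\beta_i)$ is taken primitive in $\Z[X]$, and
$M=|f_d|\prod_i\max(1,|\beta_i|)$ is its Mahler measure. The letter $C$
and the symbol $O$ refer to absolute constants.

A \emph{digit set} is a finite set $\A\subset\C$ with $0\in\A\ne\{0\}$.
It is a \emph{contiguous alphabet} if it consists of consecutive integers
and contains $1$. A sequence $(u_j)_{j\in\Z}$ is \emph{finite} if almost
all its terms vanish. Its \emph{value} is then $\sum u_j\beta^j$.

\begin{definition}
A map $\varphi:\B^\Z\to\A^\Z$ is \emph{local} if, for some $r$, the digit
$\varphi(u)_j$ is a fixed function of $u_{j-r},\dots,u_{j+r}$. It is a
\emph{parallel conversion} if it also sends each finite sequence to a
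finite sequence of the same value. The set $\A$ \emph{allows parallel
addition} if there is a parallel conversion from $\A+\A$ to $\A$.
\end{definition}

We write sequences as series $\sum u_jX^j$. The Laurent expansion $w$ of
$1/f$ on the unit circle has summable coefficients, so $w(fu)=f(wu)=u$ for
every bounded sequence $u$.

Put $R=\Z[\beta,\beta^{-1}]$. By Gauss's lemma,
$R\cong\Z[X,X^{-1}]/(f)$. We identify $\Z^n$ with $\Z[X]/(X^n-1)$ and with
the set of $n$-periodic integer sequences, and similarly for $\R^n$. Put
$$\Lambda_n=f\Z^n,\qquad R_n=R/(\beta^n-1)R\cong\Z^n/\Lambda_n .$$

\begin{definition}
A set $\A\subset R$ \emph{covers the period $n$} if
$\A+\beta\A+\dots+\beta^{n-1}\A$ maps onto $R_n$. It is \emph{complete} if
it covers all periods. We denote by $\mu_n$ the least $t$ such that
$[-t/2,t/2]^n+\Lambda_n=\R^n$.
\end{definition}

The integers in any closed interval of length at least $\mu_n$ cover the
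period $n$.

\subsection{Resultants}

For a monic divisor $g\in\Z[X]$ of $X^n-1$, of degree $k\ge1$, put
$$\Delta(g)=\prod_{g(\zeta)=0}|f(\zeta)|=\#\,\Z[X]/(f,g),\qquad
b(g,n)=\frac{\sqrt k}{n}\,|\disc g|^{1/(2k)}\Delta(g)^{1/k}.$$
In particular $\Delta_n:=\Delta(X^n-1)=\#R_n$. With $\Phi_m$ the
cyclotomic polynomial, of degree $\phi(m)$, define
$$P=\sup_n\Delta_n^{1/n},\qquad B=\sup_{g,n}b(g,n),\qquad
Q=\sup_m\Delta(\Phi_m)^{1/\phi(m)} .$$
Hadamard's inequality gives $|\disc g|\le k^k$, hence
\begin{equation}\label{bQ}
b(g,n)/k\le\Delta(g)^{1/k}/n\le Q/n .
\end{equation}

\begin{lemma}\label{compare}
We have $\max\{|f(1)|,M\}\le P\le B\le Q$. There is an integer
$m_0=O(d^2)$ such that $\Delta(\Phi_m)\le(2M)^{\phi(m)}$ for $m>m_0$.
Moreover,
$$\log 2Q\le C\ell_d\log 2P\qquad\text{and}\qquad\log(Q/B)\le C\ell_d .$$
\end{lemma}

\begin{proof}
Since $\Delta_n=|f_d|^n\prod|\beta_i^n-1|$, we have $\Delta_n^{1/n}\to M$.
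Together with $b(X^n-1,n)=\Delta_n^{1/n}$ and \eqref{bQ}, this gives the
first assertion.

Let $\tau(m)$ be the number of divisors of $m$. Up to sign, $\Phi_m$ is a
product of at most $\tau(m)$ power series $(1-X^j)^{\pm1}$. Truncating
them at degree $m$ gives $\|\Phi_m\|_1\le(m+1)^{\tau(m)}$. Therefore
$$\Delta(\Phi_m)=|f_d|^{\phi(m)}\prod_i|\Phi_m(\beta_i)|
\le M^{\phi(m)}(m+1)^{d\tau(m)} .$$
As $\tau(m)\log(m+1)/\phi(m)=O(m^{-1/2})$, the integer $m_0$ exists.

For $m\le m_0$ we use $\Delta(\Phi_m)\le\Delta_m\le P^m$ and
$m/\phi(m)=O(\ell_d)$. This proves the bound on $\log2Q$. Finally, the
formula for $\disc\Phi_m$ gives
$$\Delta(\Phi_m)^{1/\phi(m)}=b(\Phi_m,m)\sqrt{m/\phi(m)}\,
\prod_{p\mid m}p^{1/(2p-2)},$$
and $\sum_{p\mid m}(\log p)/p=O(\ell_d)$ for $m\le m_0$.
\end{proof}

\section{Lower bounds on the size of a digit set}\label{lower}

The argument of \cite{FPS13} follows a constant sequence through the
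conversion. We do the same for every period.

\begin{theorem}\label{lowerP}
If a digit set $\A\subset\C$ allows parallel addition, then $\#\A\ge P$.
If moreover $1\in\A\subset R$, then $\A$ is complete.
\end{theorem}

\begin{proof}
Let $V\subset\C$ be the $R$-module generated by $\A$, of rank $r\ge1$.
Every non-zero element of $R$ divides a non-zero integer, and $R/pR$ is
finite for each prime $p$ because $f$ is primitive. So non-zero ideals of
$R$ have finite index, and $V$ contains a free module $V_0\cong R^r$ of
finite index. Multiplication by $\beta^n-1$ is injective, hence
$V_n=V/(\beta^n-1)V$ has the same order as $V_0/(\beta^n-1)V_0$, namely
$\Delta_n^r$.

Let $\varphi$ be the conversion, let $u\in(\A+\A)^\Z$ be $n$-periodic, and
put $v=\varphi(u)$. Let $u^{(l)}$ agree with $u$ on $[0,ln)$ and vanish
elsewhere. The finite sequence $\varphi(u^{(l)})-u^{(l)}$ has value $0$.
For large $l$, passing from $l$ to $l+1$ inserts one period of $v-u$ in
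this sequence and shifts the following digits by $n$. The shift has no
effect in $V_n$. Hence $\sum_{j=0}^{n-1}(v_j-u_j)\beta^j=0$ in $V_n$.

So the image of $\A+\dots+\beta^{n-1}\A$ in the finite group $V_n$ is
closed under addition. It contains the generators $a\beta^j$, $a\in\A$,
and is therefore all of $V_n$. Thus $(\#\A)^n\ge\Delta_n$. If
$1\in\A\subset R$, then $V_n=R_n$.
\end{proof}

\begin{theorem}\label{lowerB}
If a contiguous alphabet $\A$ allows parallel addition, then
$\#\A\ge B/\sqrt e$.
\end{theorem}

We first compute some volumes. Let $K\subset\R^n$ be a convex body,
$\Lambda$ a lattice of rank $n$, and $W\ne\R^n$ a subspace spanned by
vectors of $\Lambda$. With $\pi$ the orthogonal projection onto $W^\perp$,
put
$$k_W=\dim W^\perp,\qquad r_W=(\det\pi\Lambda/\vol\pi K)^{1/k_W}.$$

\begin{claim}\label{volumes}
If $K=[-\frac12,\frac12]^n$, $\Lambda=\Lambda_n$ and $W=g\R^n$, then
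$k_W=\deg g$ and $b(g,n)/\sqrt e\le r_W\le b(g,n)$.
\end{claim}

\begin{proof}
Put $k=\deg g$. We have $|\pi u|^2=\frac1n\sum_{g(\zeta)=0}|u(\zeta)|^2$.
The lattice $\pi\Z^n\cong\Z[X]/(g)$ has the basis $1,\dots,X^{k-1}$, and
$\pi\Lambda_n$ has index $\Delta(g)$ in it. Hence
$\det\pi\Lambda_n=n^{-k/2}|\disc g|^{1/2}\Delta(g)$.

Let the rows of $U$ be an orthonormal basis of $W^\perp$. By shift
invariance, each column of $U$ has length $\sqrt{k/n}$. The volume of the
zonotope $\pi K$ is the sum of the moduli of the $k\times k$ minors of
$U$. These moduli are at most $(k/n)^{k/2}$, and their squares add up to
$1$. Therefore
$(n/k)^{k/2}\le\vol\pi K\le\binom nk^{1/2}\le(en/k)^{k/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lowerB}]
By Theorem~\ref{lowerP}, $\A^n+\Lambda_n=\Z^n$. The set $\A^n+[0,1]^n$ is
a cube of side $\#\A$, so $\#\A\ge\mu_n$. The projection of a covering is
a covering, so $\mu_n\ge r_W\ge b(g,n)/\sqrt e$.
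\end{proof}

\section{Covering periods by an interval}\label{covering}

Kannan and Lov\'asz \cite{KL} asked how well the numbers $r_W$ bound the
covering radius from above. Wang and Xue \cite{WX} recently proved that the
optimal loss is of order $\log n$, using spaces of monomials and a
covering estimate in terms of projected volumes. We need an estimate in
which only shift-invariant subspaces occur.

\begin{theorem}\label{cover}
Let $K\subset\R^n$ be a convex body with $0$ in its interior, $\Lambda$ a
lattice of rank $n$, and $G$ a finite group of linear maps preserving
both. Then $tK+\Lambda=\R^n$ for
$$t=e\sum_{j=1}^n\ \sup\{r_W/k_W:\ W\text{ is $G$-invariant},\ k_W\ge j\}.$$
\end{theorem}

The proof adapts the induction on log canonical centres of Helmke and
Kawamata \cite{He,Ka}. It uses the basis type divisors of Fujita and Odaka
\cite{FO}, with bases adapted to two filtrations as in \cite{AZ}.

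We may assume $\Lambda=\Z^n$. Let $T=(\C^*)^n$, and let $\fm$ be the ideal
of the unit point $1\in T$. By a \emph{valuation} $v$ we mean the order of
vanishing along a prime divisor over $T$, and $\ld(v)>0$ is its log
discrepancy. Let $\V$ be the set of valuations whose centre contains $1$.
For a formal product $\fd=\prod\fa_i^{c_i}$ of non-zero ideals, with
$c_i\ge0$, put $v(\fd)=\sum c_iv(\fa_i)$. We call $\fd$ \emph{lc} if
$v(\fd)\le\ld(v)$ for all $v\in\V$, and \emph{klt} if all these
inequalities are strict. We use the following known facts. For the first
two, see \cite[Chapter 9]{La}.

\begin{enumerate}
\item[(F1)] For given ideals $\fa_i$, the lc condition can be tested on
finitely many $v\in\V$, coming from a log resolution. If the generators of
the $\fa_i$ vary in a finite-dimensional space of Laurent polynomials,
resolution in families shows that the vectors
$(\ld(v),v(\fa_1),v(\fa_2),\dots)$ of these tests can be taken from one
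finite set.
\item[(F2)] If $\fa_i=(h_{i1},h_{i2},\dots)$, then $\fd$ is klt exactly
when $\prod_i(\sum_j|h_{ij}|^2)^{-c_i}$ is integrable near $1$. The same
holds at every point of $T$.
\item[(F3)] Let $\fd$ be a power of an ideal. If
$\fd\,(\fa+\mathfrak b)^c$ is klt, then so is
$\fd\,\fa^{c'}\mathfrak b^{c''}$ for some $c',c''\ge0$ with $c'+c''=c$.
This follows from the summation formula for multiplier ideals
\cite[Corollary 2]{JM}.
\item[(F4)] Let $\psi$ be the sum of a plurisubharmonic function and a
smooth strictly plurisubharmonic function on $T$. If $\omega$ is a smooth,
compactly supported, $\bar\partial$-closed $(0,1)$-form with
$\int|\omega|^2e^{-\psi}<\infty$, then $\omega=\bar\partial u$ with
$\int|u|^2e^{-\psi}<\infty$ \cite[Theorem 2.2.1$'$]{Ho}.
\end{enumerate}

\begin{claim}\label{drop}
Let $\fd$ be a power of an ideal, let $v\in\V$ satisfy $v(\fd)=\ld(v)$,
and let $I$ be the ideal of the centre of $v$. If $\fd\,(\fa+I)^c$ is lc,
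then so is $\fd\,\fa^c$.
\end{claim}

\begin{proof}
For $0<\eta<1$, (F3) shows that $\fd^{1-\eta}\fa^{c'}I^{c''}$ is klt for
some $c'+c''=(1-\eta)c$. Testing on $v$ gives $c''\le\eta\ld(v)$. Let
$\eta\to0$.
\end{proof}

Consider finitely many finite sets $S_i\subset\Z^n$ with rational weights
$c_i\ge0$. We call this a \emph{system}. Choose for each $i$ a basis of
the span of the monomials $z^s$, $s\in S_i$, and let $h_i$ be the product
of its elements. We call $\fd=\prod(h_i)^{c_i/\#S_i}$ a \emph{member} of
the system. Let $F(v)$ be the maximum of $v(\fd)$ over all members. We
denote the system itself by $F$.

The maximum is attained by any bases adapted to the filtration defined by
$v$. Two filtrations of a vector space have a common adapted basis, so
\emph{one member attains the maximum for any two given valuations}. The
function $F$ is invariant under the translations of the group $T$, because
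they preserve spans of monomials. We call $F$ \emph{admissible} if
$F\le\ld$ on $\V$, and hence on all valuations. We call $v$ \emph{tight}
if $F(v)=\ld(v)$.

\begin{claim}\label{torus}
Let $F$ be admissible. If $\V$ contains tight valuations, then there is a
smallest one among their centres, and it is a subtorus.
\end{claim}

\begin{proof}
Let $v,v'\in\V$ be tight, with centres $H,H'$ and ideals $I,I'$, and with
$H$ minimal. Take a member $\fd$ attaining $F(v)$ and $F(v')$. For $c>0$
the product $\fd\,I'^c$ is not lc, so by Claim~\ref{drop} neither is
$\fd\,(I'+I)^c$. By (F1), some $v''\in\V$ has $v''(\fd)=\ld(v'')$ and
$v''(I'+I)>0$. It is tight, with centre in $H\cap H'$. Hence
$H\subset H'$. For $x\in H$ we may take $H'=x^{-1}H$, which gives
$H=x^{-1}H$. So $H$ is an irreducible closed subgroup.
\end{proof}

Denote this subtorus by $H(F)$, and put $H(F)=T$ if no valuation is tight.
Define
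$$\delta(F)=\min\{(\ld(v)-F(v))/v(\fm):\ v(\fm)>0\}.$$
By (F1) the minimum exists and is rational. Write $\theta(x)$ for the
supremum of $r_W/k_W$ over the $G$-invariant $W$ with $k_W\ge x$.

\begin{claim}\label{step}
Let $F$ be admissible and $G$-invariant, with $H(F)\ne\{1\}$, and let
$\eps>0$. One can add to $F$ some sets contained in $mK$, of total weight
$c$, so that the new system $F'$ is admissible and $G$-invariant,
$H(F')\subsetneq H(F)$, and
$$cm\le(1+\eps)\,e\int_{\delta(F')}^{\delta(F)}\theta(x)\,dx .$$
\end{claim}

\begin{proof}
Let $H=H(F)$ have dimension $k$ and ideal $I$. If $H=T$, then $I=0$ and
the uses of Claim~\ref{drop} below are not needed. Choose a member $\fd$
which attains $F$ at a valuation computing $\delta(F)$ and, if $H\ne T$,
at a tight valuation with centre $H$. Then $\fd\,\fm^x$ is lc exactly when
$x\le\delta(F)$. We can write $\fm=\fa+I$, where $\fa$ is the ideal of a
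subtorus of codimension $k$. By Claim~\ref{drop}, $\fa^{\delta(F)}$ is lc.
Hence $\delta(F)\le k$.

The exponents of the characters trivial on $H$ span a $G$-invariant
subspace $W$ with $k_W=k$. Since $W/(W\cap\Z^n)$ is compact, there is $m'$
such that every point of $\pi\Z^n\cap(m-m')\pi K$ lifts to $\Z^n\cap mK$.
So, as $m\to\infty$, there is a set $S\subset\Z^n\cap mK$ on which $\pi$
is injective, with $\#S\ge(1-o(1))(m/r_W)^k$.

The span of the monomials of $S$ restricts injectively to $H$. Choose a
basis whose restrictions have distinct lowest Taylor monomials at $1$, in
a graded order. Let $a$ be the mean degree of these monomials. By
convexity, $\#S\cdot x^a\le(1-x)^{-k}$ for $0<x<1$. The choice
$x=a/(a+k)$ gives $\#S\le e^k(1+a/k)^k$. For large $m$ we obtain
$$a\ge a_0:=\frac{mk}{(1+\eps)\,e\,r_W}.$$
The same holds for each $gS$, $g\in G$. Let $F_1$ be the system of these
sets, each with weight $1/\#G$. It has a member $(h)^{1/N}$ with
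$h\in\fm^{a'}+I$ and $a'\ge Na_0$.

Let $c$ be the largest number for which $F'=F+cF_1$ is admissible. By
(F1), $c$ is rational, and some $v'\in\V$ with $F_1(v')>0$ is tight for
$F'$. The centre of $v'$ does not contain $H$, because no non-zero
polynomial in our spans vanishes on $H$. Valuations tight for $F$ remain
tight. Hence $H(F')\subsetneq H$.

The product $\fd\,(h)^{c/N}\fm^{\delta(F')}$ is lc. Put
$x=ca'/N+\delta(F')$. For sufficiently divisible $j$ we have
$h^{jc/N}\fm^{j\delta(F')}\subset\fm^{jx}+I$, so
$\fd\,(\fm^{jx}+I)^{1/j}$ is lc. By Claim~\ref{drop}, $x\le\delta(F)$.
Thus $ca_0\le\delta(F)-\delta(F')$. Since $\delta(F)\le k$, we have
$r_W/k\le\theta$ on $[\delta(F'),\delta(F)]$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}]
Start from the empty system, for which $\delta=n$, and apply
Claim~\ref{step} until $H=\{1\}$. The sum of the numbers $cm$ is at most
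$t'=(1+\eps)t$. Take a tight $v$ with centre $\{1\}$ and a member
attaining $F(v)$, written as $(h)^{1/N}$. The exponents of $h$ lie in
$Nt'K$.

Let $y\in\R^n$, choose $0<\eta<1$ with $\eta\ld(v)\le\eps$, and put
$$\psi=\frac{1-\eta}{N}\log|h|^2+\eps\log|z-1|^2+\eps\log(1+|z|^2)
+\sum_j(y_j+1)\log|z_j|^2 .$$
By (F2), $e^{-\psi}$ is locally integrable on $T\setminus\{1\}$, but not
near $1$. Let $\chi$ be a smooth cut-off function equal to $1$ near the
point $1$, and solve $\bar\partial u=\bar\partial\chi$ by (F4). The
function $\chi-u$ is holomorphic. It is not zero, because
$\int|\chi|^2e^{-\psi}=\infty$.

Put $x=(\log|z_j|)_j$, and let $h_K$ be the support function of $K$. Up to
an additive constant, $\psi$ is at most
$$\psi_0=2t'h_K(x)+4\eps\|x\|_\infty+2\sum_j(y_j+1)x_j .$$
Hence $\int|\chi-u|^2e^{-\psi_0}<\infty$. By Parseval's identity, any
monomial $z^s$ in the Laurent expansion of $\chi-u$ satisfies
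$$\int_{\R^n}\exp\bigl(2\langle s-y,x\rangle-2t'h_K(x)
-4\eps\|x\|_\infty\bigr)\,dx<\infty .$$
This forces $s-y$ to lie within $\ell^1$-distance $2\eps$ of $t'K$.
Letting $\eps\to0$, we find a lattice point in $y+tK$.
\end{proof}

\begin{corollary}\label{mu}
For every $n$ we have $\mu_n\le eB(1+\log(Q/B))\le eQ$. For
$n\ge n_0:=\lceil m_0^2\,Q\log2Q\rceil$ we have $\mu_n\le18M$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{cover} to the unit cube, the lattice $\Lambda_n$ and
the cyclic shifts. The invariant rational subspaces are the ideals
$g\R^n$. By Claim~\ref{volumes} and \eqref{bQ},
$$\mu_n\le e\int_0^n\min(B/x,\,Q/n)\,dx=eB(1+\log(Q/B)).$$
By Lemma~\ref{compare}, $\Delta(g)\le(2M)^kQ^{m_0^2}$ for $k=\deg g$. So
$\Delta(g)^{1/k}\le2eM$ for $k\ge k_0:=m_0^2\log2Q$. Now \eqref{bQ} gives
$\mu_n\le2e^2M+ek_0Q/n$, which is at most $18M$ for $n\ge n_0$.
\end{proof}

\section{Periodic sequences versus parallel conversion}\label{conversion}

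We show that a complete digit set admits a parallel conversion, except for
widely spaced carries. We first bound the carries, and then represent them
with small digits.

\begin{lemma}\label{carry}
For each finite $\B\subset R$ there is a finite set $\mathcal C\subset R$
with the following property, for all $n$. If $u\in\B^\Z$ is $n$-periodic
and $\sum_{j=0}^{n-1}u_j\beta^j=0$ in $R_n$, then
$u_j=\beta c_{j+1}-c_j$ for a unique $n$-periodic sequence $c$, and all
$c_j$ lie in $\mathcal C$.
\end{lemma}

\begin{proof}
Fix for each $b\in\B$ a polynomial $\tilde b\in\Z[X,X^{-1}]$ of value $b$.
The $n$-periodic sequence $\sum_j\tilde u_jX^j$ lies in $\Lambda_n$, so it
equals $fq$ with $q\in\Z^n$. Multiplying by $w$, we see that $q$ is
bounded in terms of $\B$ and $f$. The series
$$\sum_{j<i}(\tilde u_j-q_jf)X^{j-i}=-\sum_{j\ge i}(\tilde u_j-q_jf)X^{j-i}$$
therefore has bounded support and bounded coefficients. Let $c_i$ be its
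value at $\beta$. Uniqueness follows from $\beta^n\ne1$.
\end{proof}

\begin{lemma}\label{finite}
Every element of $R$ is the value of a finite sequence of integers of
modulus at most $\nu:=\liminf_n\mu_n$.
\end{lemma}

\begin{proof}
Fix $t>\nu$ and $0<\eps<\frac12$ with
$t+\eps(1+\|f\|_1)<\lfloor\nu\rfloor+1$. Given $u\in\Z[X,X^{-1}]$, take a
truncation $y$ of $wu$ with $\|u-fy\|_\infty<\eps$. After a shift, $u$ and
$y$ are polynomials of degree less than some $s$.

Let $n$ be large, with $\mu_n\le t$. The set
$\{z\in\R^n:\|fz\|_\infty\le t/2\}$ maps onto $\R^n/\Z^n$, and its points
satisfy $\|z\|_\infty\le t\|w\|_1$. Cover it by compact subsets on which
each of the last $d$ coordinates varies by at most $\frac12$. Their number
can be taken independent of $n$. So one of them, $Z$, has an image $E$ of
measure at least $c>0$, with $c$ independent of $n$. Consider
$$\Psi(x)=\vol(E\cap(E+x))
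=\sum_{a\in\Z^n}|\widehat{1_E}(a)|^2e^{2\pi i\langle a,x\rangle}.$$

We take $x=X^jy+\xi$ at random. Here $j$ is uniform in
$\{0,\dots,\lfloor n/2\rfloor\}$, and each coordinate of $\xi$ is a sum of
two uniform variables on $[-\eps/2,\eps/2]$, all choices being
independent. If $a$ has $l$ non-zero coordinates, the mean of
$e^{2\pi i\langle a,\xi\rangle}$ lies in $[0,\vartheta^l]$, where
$\vartheta=\vartheta(\eps)<1$. If $l\le n/(4s)$, then
$\langle a,X^jy\rangle=0$ for at least half of the $j$, so the mean of
$e^{2\pi i\langle a,x\rangle}$ has non-negative real part. Hence the mean
of $\Psi(x)$ is at least $c^2-\vartheta^{n/(4s)}>0$.

It follows that $q=X^jy+\xi-z+z'\in\Z^n$ for some $j$, $\xi$ and some
$z,z'\in Z$. The last $d$ coordinates of $q$ have modulus less than $1$,
so they vanish. The polynomial $X^ju-fq$ thus has degree less than $n$,
and its coefficients can be computed modulo $X^n-1$. They are integers of
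modulus at most $t+\eps(1+\|f\|_1)$, hence at most $\nu$. Its value is
$\beta^ju(\beta)$.
\end{proof}

\begin{proposition}\label{cut}
Let $\A_0\subset R$ be a complete digit set. There is a finite set
$\D\subset R$, containing $0$, with the following property. For every
digit set $\B\subset R$ and every $N\ge2$, there are local maps
$u\mapsto v\in\A_0^\Z$ and $u\mapsto\delta\in\D^\Z$ on $\B^\Z$ such that
\begin{enumerate}
\item the non-zero terms of $\delta$ are at least $N$ positions apart;
\item if $u$ is finite, then so are $v$ and $\delta$, and $v+\delta$ has
the same value as $u$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first convert $\B$ to the fixed alphabet
$\B_0=\Z\cap[-\|f\|_1,\|f\|_1]$. Expanding the digits as Laurent
polynomials turns $u$ into a bounded integer sequence. Replace it by
$u-fq$, where $q$ is obtained by rounding $w'u$ and $w'$ is a long
truncation of $w$. The new digits have modulus at most
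$\frac12+\frac12\|f\|_1$. So we may assume $\B=\B_0$.

For each periodic $x\in\B_0^\Z$, of least period $n$, choose an
$n$-periodic $v(x)\in\A_0^\Z$ with the same image in $R_n$. We make the
choice commute with the shift, and take $v(0)=0$. Let
$c(x)\in\mathcal C^\Z$ be given by Lemma~\ref{carry} for $x-v(x)$. Put
$\D=\mathcal C-\mathcal C$.

Krieger's marker lemma \cite[Lemma 10.1.8]{LM} gives a local rule which
marks some positions of $u$. The markers are at least $N$ apart. If there
is no marker $i$ with $|i-j|<N$, then $u_{j-N}\cdots u_{j+N}$ has a period
less than $N$.

\vskip0.3cm\hrule\vskip0.2cm
\noindent{\bf Algorithm}: conversion to $\A_0$ with isolated carries.
\vskip0.2cm\hrule\vskip0.2cm
\noindent{\sl Input}: $u\in\B_0^\Z$. \quad
{\sl Output}: $v\in\A_0^\Z$ and $\delta\in\D^\Z$.
\begin{enumerate}
\item Cut $\Z$ into blocks. For consecutive markers $i<i'$, take the block
$[i,i')$ if $i'-i<3N$. Otherwise take $[i,i+N)$, $[i'-N,i')$ and the
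\emph{middle block} $[i+N,i'-N)$. Infinite gaps are treated in the same
way and have an infinite middle block.
\item For a middle block $I$, let $x_I$ be the sequence of period less
than $N$ which extends $u_{j-N}\cdots u_{j+N}$, $j\in I$. For any other
block, let $x_I$ be the periodic repetition of $u|_I$.
\item Put $v=v(x_I)$ on $I$. If the block $I'$ starts at $i$ and follows
$I$, put $\delta_i=c(x_I)_i-c(x_{I'})_i$. Elsewhere put $\delta_i=0$.
\end{enumerate}
\hrule\vskip0.3cm

Two sequences of periods less than $N$ which agree at $2N$ consecutive
positions are equal, by the Fine--Wilf theorem. So $x_I$ is well defined
for a middle block and can be read from any one of its windows. All other
blocks are shorter than $3N$. Hence the algorithm is local. Every block
has length at least $N$, which gives Point~1.

If $u$ is finite, there are finitely many blocks, and $x_I=0$ for the
infinite ones. On a block $I=[i,i')$ we have
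$\sum_{j\in I}(u_j-v_j)\beta^j=c(x_I)_{i'}\beta^{i'}-c(x_I)_i\beta^i$.
Summing over the blocks gives Point~2.
\end{proof}

\section{Alphabets of contiguous integers}\label{seccontig}

\begin{theorem}\label{contig}
The least size of a contiguous alphabet allowing parallel addition
satisfies
$$B/\sqrt e\le\kappa(\beta)\le3eB\bigl(1+\log(Q/B)\bigr)+1 .$$
In particular $\kappa(\beta)\le C\ell_dB$ and $\kappa(\beta)\le3eQ+1$.
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{lowerB}. Put $\mu=\sup_n\mu_n\ge1$. The
set $\A_0=\Z\cap[-\mu/2,\mu/2]$ is complete. By Lemma~\ref{finite}, each
non-zero element of the set $\D$ of Proposition~\ref{cut} has a
representation with digits of modulus at most $\mu$, supported in a fixed
interval $[-r,r]$. Take $N=2r+2$. For each $\delta_i\ne0$, add its
representation, shifted to position $i$, to $v$. These corrections do not
overlap. So every digit set in $R$ has a parallel conversion to
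$\A=\Z\cap[-3\mu/2,3\mu/2]$. This applies to $\A+\A$, hence
$\kappa(\beta)\le3\mu+1$. Corollary~\ref{mu} and Lemma~\ref{compare}
complete the proof.
\end{proof}

\section{Arbitrary digit sets}\label{secgeneral}

\begin{theorem}\label{main}
The least size of a digit set in $\Z[\beta]$ allowing parallel addition
satisfies
$$P\le\kappa^*(\beta)\le C\,\frac{\log2Q}{\log2P}\,
\bigl(P+(\log2d)^{480}\bigr),$$
and $\log2Q/\log2P=O(\ell_d)$. The upper bound is achieved by a digit set
on which every element of $\Z[\beta,\beta^{-1}]$ has a finite
representation.
\end{theorem}

We first show that it suffices to find a small complete set, and then we
construct one.

\subsection{Absorbing the carries}

Adding corrections to the digits, as in Section~\ref{seccontig}, could
multiply the size of a general digit set by a factor of order $M$.
Instead, we empty some positions and store the corrections there.

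\begin{lemma}\label{absorb}
For every finite $\B\subset R$ there are $n\ge1$ and a set $\E\subset R$
with $\#\E\le CM$, such that each word of length $n$ on $\B$ has the same
value as a word of length $n$ on $\E$.
\end{lemma}

\begin{proof}
Let $k$ be the least integer with $2^k-1\ge18M$. By Corollary~\ref{mu},
$\{0,\dots,2^k-1\}$ covers every period $n\ge n_0$. By Lemma~\ref{carry},
the value of a word of length $n\ge n_0$ on $\B$ is
$$\sum_{j=0}^{n-1}x_j\beta^j+(\beta^n-1)c,\qquad 0\le x_j<2^k,$$
where $c$ lies in a finite set independent of $n$. By Lemma~\ref{finite},
$c=\beta^{-r}\sum_{j=0}^{h-1}y_j\beta^j$ with integers $|y_j|\le18M$, for
fixed $r$ and $h$. Choose $n\ge\max(n_0,2^kh)$.

We perform steps $i=k,k-1,\dots,1$. Before step $i$, the positions
$j<2^ih$ hold integers from $[0,2^i)$. For each $j<2^{i-1}h$ with
$x_j\ge2^{i-1}$, subtract $2^{i-1}$ at position $j$ and add
$2^{i-1}\beta^{-2^{i-1}h}$ at position $j+2^{i-1}h$. This preserves the
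value. The positions in $[2^{i-1}h,2^ih)$ now hold digits from a set of
size at most $2^{i+1}$, and they are not changed again.

After the last step the first $h$ digits are zero. We replace them by the
digits $(\beta^n-1)\beta^{-r}y_j$. In total at most $2^{k+2}+36M+1$
different digits are used.
\end{proof}

\begin{proposition}\label{completion}
Every complete digit set $\A_0\subset R$ lies in a digit set
$\A\subset R$, with $\#\A\le\#\A_0+CM$, to which every digit set in $R$
has a parallel conversion.
\end{proposition}

\begin{proof}
Take $\D$ from Proposition~\ref{cut}. Take $n$ and $\E$ from
Lemma~\ref{absorb} for $\B=\A_0+\D$, and put $\A=\A_0\cup\E$. Apply
Proposition~\ref{cut} with $N=n+1$. Whenever $\delta_i\ne0$, rewrite the
part of $v+\delta$ on $[i,i+n)$ as a word on $\E$.
\end{proof}

\subsection{Covering all short periods at once}

Put $\lambda=10(\log n_0+2)$. Let $t$ be the least even integer with
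$$t\ge\lambda^3\qquad\text{and}\qquad(t^2/35)^{80}\ge16P,$$
and put $s=\lceil\log2Q/\log t\rceil$. Note that $t\ge35^2$ and
$Q\le t^s$.

\begin{proposition}\label{random}
There is a digit set in $R$, of size at most $3s(7t^2)^{80}$, which covers
every period $n\le n_0$.
\end{proposition}

We use the reverse Minkowski theorem of Regev and Stephens-Davidowitz
\cite[Theorem 1.2]{RS}. Write
$\rho_\sigma(Y)=\sum_{y\in Y}e^{-\pi|y|^2/\sigma^2}$. After scaling, the
theorem says the following for a lattice $\mathcal L$ of rank at most
$n_0$:
\begin{equation}\label{RM}
\det\mathcal L'\ge\tau^{\rk\mathcal L'}\text{ for all sublattices }
\mathcal L'\subset\mathcal L\quad\Longrightarrow\quad
\rho_{\tau/\lambda}(\mathcal L)\le\tfrac32 .
\end{equation}

Let $\xi=U+Z$, where $U$ is uniform on $\{0,\dots,t^2-1\}$ and $Z$ is an
independent integer with law proportional to $\rho_\sigma$, for
$\sigma=\lambda^2t$. For $n\le n_0$, split $\{0,\dots,n-1\}$ into $s$
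intervals $I_1,\dots,I_s$, possibly empty, whose lengths $L_c$ equal
$\lfloor n/s\rfloor$ or $\lceil n/s\rceil$. Let $J\supset\Lambda_n$ be an
ideal of $\Z[X]/(X^n-1)$, of index $q>1$. With $\xi_j$ independent copies
of $\xi$, put
$$p(L)=\max_x\ \Pr\Bigl[\,\sum_{j=0}^{L-1}\xi_jX^j\in x+J\Bigr],\qquad
\Pi(J)=\prod_{c=1}^sp(L_c).$$

\begin{claim}\label{spread}
We have $\Pi(J)\le\max\{(35/t^2)^n,\ q^{-1/8}\}$.
\end{claim}

\begin{proof}
Write $\Pi=\Pi(J)$. The function $p$ is non-increasing, and
$p(L)p(L')\le p(L+L')$ because $J$ is shift-invariant. Since $t$ is even
and $1\notin J$, we get $\Pi\le p(n)\le p(1)\le\frac12$.

We use two terms of the canonical filtration of $J$, see \cite{Gr}. For
$i=1,2$ put $\tau_i=\lambda t^i$, and minimize
$\det\mathcal L/\tau_i^{\rk\mathcal L}$ over the sublattices
$\mathcal L\subset J$, with $\det\{0\}=1$. The inequality
$\det(\mathcal L\cap\mathcal L')\det(\mathcal L+\mathcal L')
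\le\det\mathcal L\det\mathcal L'$ shows that there is a largest minimizer
$J_i$. It is primitive in $J$ and shift-invariant. So
$J_i=J\cap\Gamma_i$, where $\Gamma_i=g_i\Z^n$ for a monic divisor $g_i$ of
$X^n-1$, of degree $k_i\ge0$. We derive three estimates.

First, $\Gamma_i+J$ has index at most $\Delta(g_i)\le Q^{k_i}$. Also
$\det J_i\le\tau_i^{\,n}$ and $\det\Gamma_i\ge1$. Hence
\begin{equation}\label{est1}
q\le Q^{k_i}[\Gamma_i:J_i]\le Q^{k_i}\tau_i^{\,n}.
\end{equation}

Secondly, let $1\le L\le k_i$, and let $J'$ consist of the polynomials in
$J$ of degree less than $L$. Then $J'\cap J_i=\{0\}$. For a sublattice
$\mathcal L\subset J'$ we have
$\det(\mathcal L+J_i)\le\det\mathcal L\det J_i$, so minimality gives
$\det\mathcal L\ge\tau_i^{\rk\mathcal L}$. By \eqref{RM}, $J'$ has at most
$\frac32e^{\pi L}\le35^L$ points in $(-t^i,t^i)^L$. The variable $\xi$ is
the sum of a uniform variable on $\{0,\dots,t^i-1\}$ and an independent
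one. It follows that, for all $L\le n$,
\begin{equation}\label{est2}
p(L)\le(35/t^i)^{\min(L,k_i)} .
\end{equation}

Thirdly, a primitive sublattice $\mathcal L$ of the dual lattice $J_1^*$
has determinant $\det(J_1\cap\mathcal L^\perp)/\det J_1$. By minimality
this is at least $\tau_1^{-\rk\mathcal L}$. So \eqref{RM} gives
$\rho_{1/\sigma}(J_1^*)\le\frac32$. By Poisson summation,
$\rho_\sigma(x+\gamma+J_1)\ge\frac13\rho_\sigma(x+J_1)$ for all $x\in\Z^n$
and $\gamma\in\Gamma_1$. Summing over the cosets of $J_1$ in $J$ gives the
same inequality for $J$. There are $[\Gamma_1:J_1]$ distinct cosets
$x+\gamma+J$, and therefore
\begin{equation}\label{est3}
p(n)\le3/[\Gamma_1:J_1].
\end{equation}

Now put $L=\lceil n/s\rceil$. If $k_2\ge L$, then \eqref{est2} gives
$\Pi\le(35/t^2)^n$. Otherwise $sk_2<n$, and \eqref{est1} gives
$q\le(\lambda t^3)^n\le t^{4n}$. Two cases remain.
\begin{itemize}
\item If $k_1\ge L$, then \eqref{est2} gives
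$\Pi\le t^{-n/2}\le q^{-1/8}$.
\item If $k_1<L$, then $k_1\le L_c$ for all $c$, so
$\Pi\le t^{-sk_1/2}\le Q^{-k_1/2}$. By \eqref{est1} and \eqref{est3},
$q\le\Pi^{-2}\cdot3\Pi^{-1}\le\Pi^{-5}$.\qedhere
\end{itemize}
\end{proof}

\begin{claim}\label{ideals}
The ring $\Z[X]$ has at most $q^2$ ideals of index $q$.
\end{claim}

\begin{proof}
Let $J^{(j)}$ be the part of degree at most $j$ of such an ideal. Let
$h_j>0$ generate the group of coefficients of $X^j$ in $J^{(j)}$. Then
$h_{j+1}\mid h_j$ and $\prod h_j=q$. An integer $a$ has at most $2^a$
partitions, so there are at most $q$ such sequences $(h_j)$.

We have $J^{(j+1)}=J^{(j)}+\Z(h_{j+1}X^{j+1}+y)$, with $y$ in the group
$\Z^{j+1}/J^{(j)}$. The inclusion $XJ^{(j)}\subset J^{(j+1)}$ determines
$(h_j/h_{j+1})y$ from $J^{(j)}$. This leaves at most
$(h_j/h_{j+1})^{j+1}$ choices for $y$. The product of these numbers
is~$q$.
\end{proof}

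\begin{proof}[Proof of Proposition~\ref{random}]
For $1\le c\le s$ and $1\le i\le80$, choose $\alpha_{c,i}\in R$
independently, uniformly modulo $\beta^{n_0!}-1$. They are uniform in
every $R_n$ with $n\le n_0$. For fixed $\alpha$, consider the random
element
$$Y_n=\sum_{c=1}^s\sum_{j\in I_c}\beta^j
\Bigl(\epsilon_j+\sum_{i=1}^{80}\xi_{j,i}\,\alpha_{c,i}\Bigr)\in R_n .$$
Here the $\epsilon_j$ are uniform on $\{0,1\}$ and the $\xi_{j,i}$ are
copies of $\xi$, all independent.

Let $\chi\ne1$ be an additive character of $R_n$. Let $J$ be the largest
ideal in its kernel, and $q$ the index of $J$. The mean of
$\chi(\alpha x)$ over $\alpha\in R_n$ is $1$ if $x\in J$, and $0$
otherwise. Two independent copies of $\sum_{j\in I_c}\xi_{j,i}\beta^j$
agree modulo $J$ with probability at most $p(L_c)$. Hence
$$\mathbb E_\alpha\,|\mathbb E\chi(Y_n)|^2\le
\Pi(J)^{80}\prod_{j=0}^{n-1}\Bigl|\frac{1+\chi(\beta^j)}2\Bigr|^2 .$$
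The numbers $\chi(\beta^j)$ are $q$-th roots of unity, not all equal to
$1$. Their period divides $n$ and is at most $q$. So the last product is
at most $\cos(\pi/q)^{2n/q}\le e^{-n/q^3}$.

Each $J$ is the image of an ideal of index $q$ in $\Z[X]$, and for each
$n$ it arises from at most $q$ characters. Claims~\ref{spread} and
\ref{ideals}, together with $\#R_n\le P^n$, now give
\begin{align*}
\mathbb E_\alpha\sum_{n\le n_0}\sum_{\chi\ne1}|\mathbb E\chi(Y_n)|^2
&\le\sum_{n\ge1}P^n(35/t^2)^{80n}
+\sum_{q\ge2}q^3q^{-10}\sum_{n\ge1}e^{-n/q^3}\\
&\le\frac1{15}+\sum_{q\ge2}q^{-4}<\frac14 .
\end{align*}
Fix $\alpha$ for which the double sum is less than $\frac14$. For every
$n\le n_0$, the law of $Y_n$ is then within total variation distance
$\frac14$ of the uniform law.

Since $\sigma\le t^2/\lambda$, the Gaussian tail bound gives
$\Pr[|Z|>t^2]\le2e^{-\pi\lambda^2}$. So all $80n$ variables $\xi_{j,i}$
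lie in $[-t^2,2t^2]$ with probability greater than $\frac34$. The values
of $Y_n$ on this event thus form a set $S$ containing more than half of
$R_n$. Consequently $S+S=R_n$. This shows that the set
$$\bigcup_{c=1}^s\Bigl\{\epsilon+\sum_{i=1}^{80}x_i\alpha_{c,i}\ :\
\epsilon\in\{0,1,2\},\ x_i\in\Z\cap[-2t^2,4t^2]\Bigr\}$$
covers every period $n\le n_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound is Theorem~\ref{lowerP}. Add the digits
$0,\dots,\lfloor18M\rfloor$ to the set of Proposition~\ref{random}. By
Corollary~\ref{mu}, the result is complete.
Proposition~\ref{completion} gives a digit set $\A$ of size
$O(st^{160}+M)$ which allows parallel addition and represents every
element of $R$. Multiplying all digits by a power of $\beta$ keeps both
properties and moves $\A$ into $\Z[\beta]$.

We have $M\le P$ and $2P\le t^{160}=O(P+\lambda^{480})$, so
$s=O(\log2Q/\log2P)$. By Lemma~\ref{compare}, this ratio is $O(\ell_d)$,
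and
$$\lambda=O(\log2d+\ell_d\log2P)=O(\log2d+\log^22P).$$
Hence $\lambda^{480}=O(P+(\log2d)^{480})$.
\end{proof}

\begin{corollary}
Let $d\ge2$, and let $-\beta$ be the root greater than $1$ of
$h(X)=X^d-X^{d-1}-\dots-1$. Up to absolute constant factors,
$\kappa(\beta)$ equals $d$ and $\kappa^*(\beta)$ equals $\sqrt d$.
\end{corollary}

\begin{proof}
The polynomial $h$ is the minimal polynomial of a Pisot number, and
$f(X)=\pm h(-X)$. So $1\le|f(1)|\le2$ and $|f(-1)|=d-1$. This gives
$$(d-1)/2=b(X+1,2)\le B\le Q\le d+1,\qquad P\ge\sqrt{d-1}.$$
Since $(X-1)h=X^{d+1}-2X^d+1$, we have $|f(\zeta)|\le4/|1+\zeta|$ on the
unit circle. The product of $|1+\zeta|$ over the $n$-th roots of unity
$\zeta\ne-1$ is $2$ or $n$. Hence $\Delta_n\le4^nd$, and with
$\Delta_1\le2$ we get $P\le4\sqrt d$. Now apply Theorems~\ref{contig} and
\ref{main}.
\end{proof}

\section{Conclusions and comments}

The following bounds hold for every algebraic base with no conjugate of
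modulus $1$.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Digits & Necessary size & Size achieved by some set\\
\hline\hline
in $\C$ or in $\Z[\beta]$ & $P$ & $C\ell_d\,(P+(\log2d)^{480})$\\
\hline
contiguous integers & $\max\{P,\ B/\sqrt e\}$ & $\min\{C\ell_dB,\ 3eQ+1\}$\\
\hline
\end{tabular}
\end{center}

These bounds do not give exact values. In particular they do not imply the
additional two digits required in \cite{FPS13} for positive real bases.
The constants in Theorem~\ref{main} are very large, and we have not
estimated the window length of the local functions.

We have not been able to decide whether $\kappa^*(\beta)=O(P)$ for all
bases. Theorem~\ref{main} proves this when $P\ge(\log2d)^{480}$ and $Q$ is
at most a fixed power of $P$. The factor $\ell_d$ comes from the periods
$m$ for which $m/\phi(m)$ is large, and the additive term comes from the
logarithm in \eqref{RM}.

\end{document}
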